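\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\title{On the Chern Numbers of Nonsingular Surfaces in ${\mathbb P}^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cN}{{\mathcal N}}

\begin{document}

\maketitle

\begin{abstract}
The Chern numbers of a nonsingular complex surface in $\PP^4$ satisfy two
congruences: $c_1^2+c_2$ is divisible by $12$, and $c_1^2-c_2$ is a square
modulo $5$. We show that for every $\varepsilon>0$, all but finitely many pairs
satisfying these congruences and the inequalities
$(1+\varepsilon)c_2\le c_1^2\le(\frac53-\varepsilon)c_2$ do occur. The surfaces
can be taken simply connected, with very ample canonical bundle. In particular,
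every rational number strictly between $1$ and $\frac53$ is the slope
$c_1^2/c_2$ of a surface in $\PP^4$.

The proof shows that the Hilbert polynomials of nonsingular codimension two
subvarieties of $\PP^4$ and $\PP^5$ have no gaps in certain open regions. For
threefolds in $\PP^5$, we find that every point of the segment $x+y=2$,
$1\le x\le\frac{235}{159}$, is a limit of Chern ratios
$(c_1^3/c_1c_2,\,c_3/c_1c_2)$.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

The geography problem asks which pairs of integers are the Chern numbers
$(c_1^2,c_2)$ of a surface of a given kind. Since every nonsingular projective
surface embeds in $\PP^5$, and surfaces in $\PP^3$ have Chern numbers determined
by their degree, the interesting ambient space is $\PP^4$. Ellingsrud and
Peskine \cite{EP} proved that only finitely many families of surfaces in $\PP^4$
have $c_1^2\le(1-\varepsilon)c_2$. On the other side, surfaces of general type
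satisfy the Bogomolov--Miyaoka--Yau inequality $c_1^2\le3c_2$. The problem is to
say what happens in between.

In this paper we solve the problem, up to finitely many exceptions, in every
closed sector of slopes strictly between $1$ and $\frac53$. Noether's formula
and the double point formula each impose a congruence on $(c_1^2,c_2)$, and we
prove that in such a sector there is no other condition $(2.3)$. This falls
short of a complete solution in two respects. We do not treat pairs close to the
two boundary lines, and we do not decide whether slopes between $\frac53$ and
$3$ occur. We know of no surface of general type in $\PP^4$ with such a slope.

For abstract surfaces of general type, Persson \cite{P} realized the pairs in a
large sector, Sommese \cite{So} showed that every rational number in
$[\frac15,3]$ is a slope, and Roulleau and Urz\'ua \cite{RU} proved that the
slopes of simply connected surfaces are dense in $[2,3]$. The closest earlier
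work is that of Chang \cite{Ch2}, who studied the Chern ratios of surfaces in
$\PP^4$ and threefolds in $\PP^5$, and their limit points, by writing them as
dependency loci of sections of vector bundles. Determinantal varieties account
for the limit slopes in $[1,\frac75]$ for surfaces, and for the segment
$x+y=2$, $1\le x\le\frac{17}{12}$, for threefolds. As far as we know, the pairs
$(c_1^2,c_2)$ that actually occur in $\PP^4$ had not been determined in any
sector above slope $1$.

Our surfaces are dependency loci of sections of $f^*\cF\oplus\cB$, where $\cF$
is the Horrocks--Mumford bundle \cite{HM}, $f$ is a finite map of $\PP^4$ to
itself, and $\cB$ is a sum of line bundles. These bundles are not generated by
global sections, and that is unavoidable: the classical construction with
globally generated bundles \cite{Kl} gives only slopes less than
$(1+\sqrt5)/2$, by $(2.9)$. So we need a Bertini theorem that allows a base
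curve $(1.5)$, of the kind found by Nollet and Rao \cite{NR}. To obtain
prescribed Chern numbers, and not just limits of their ratios, we choose the
degrees in $\cB$ by solving a system of equations of Hilbert--Kamke type
$(2.4)$. The same argument gives results on the degree, sectional genus and
Euler characteristic together $(2.8)$, and on threefolds in $\PP^5$ $(3.2)$.

\section{Nearly generated bundles}

In this section we construct nonsingular dependency loci for bundles whose
sections fail to generate along a curve.

\bigskip
\noindent
{\bf Hypotheses 1.1.} We work over ${\mathbb C}$, on $\PP^n$ with $n=4$ or $5$.
We write $h$ for the hyperplane class, and regard Chern classes on $\PP^n$ as
integers. Let $\cG$ be a vector bundle of rank $r+1\ge2$. The {\em dependency
locus} $S_\varphi$ of an $r$-tuple of sections $\varphi=(s_1,\dots,s_r)$ is the
scheme of zeros of $s_1\wedge\dots\wedge s_r$. We say $\varphi$ is {\em regular}
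at a point $x$ if either $x\notin S_\varphi$, or $S_\varphi$ is nonsingular of
codimension $2$ at $x$.

Every component of $S_\varphi$ has codimension $\le2$. Hence $\varphi$ fails to
be regular at $x$ exactly when its maximal minors all vanish at $x$ and their
differentials there span a space of dimension $\le1$. Thus regularity at a given
point $x$ is an open condition on $\varphi$, and it implies that $\varphi(x)$
has rank $\ge r-1$.

\bigskip
\noindent
{\bf Definition 1.2.} The bundle $\cG$ is {\em nearly generated} if there is a
subspace $W\subseteq H^0(\cG)$ with the following properties.

\begin{itemize}
\item[1)] The set $D$ of points at which $W$ does not generate $\cG$ has
dimension $\le1$.
\item[2)] For each $x\in D$ outside a finite set $D_0$, there are
$s_0,\dots,s_r\in W$ such that $s_0\wedge\dots\wedge s_r$ vanishes to order
exactly $1$ at $x$.
\item[3)] For each $x\in D$, some $\varphi\in W^r$ is regular at $x$.
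\end{itemize}

At a point $x\in D-D_0$, the sections in 2) span a hyperplane $U_x$ of the fiber
$\cG(x)$, and $U_x$ is the image of $W$. After a linear change of these
sections, we may assume that $s_0(x)=0$ and that $s_1(x),\dots,s_r(x)$ span
$U_x$. Then 2) says that the derivative $T_x\PP^n\rightarrow\cG(x)/U_x$ of $s_0$
is nonzero.

\bigskip
\noindent
{\bf Lemma 1.3.} {\em Let $\cG$ be nearly generated.}

a) {\em If $\cB$ is a globally generated bundle, then $\cG\oplus\cB$ is nearly
generated.}

b) {\em For each $m\ge1$ there is a finite map $f_m:\PP^n\rightarrow\PP^n$ with
$f_m^*\OO(1)=\OO(m)$ such that $f_m^*\cG$ is nearly generated.}

\bigskip
\noindent
{\em Proof.} a) Use the space $W\oplus H^0(\cB)$, which has the same set $D$. To
the sections given by 2) or 3) at a point $x$, adjoin sections of $\cB$ forming
a basis of $\cB(x)$. This does not change the ideal of maximal minors near $x$.

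b) Choose coordinates so that the coordinate hyperplanes miss $D_0$ and contain
no component of $D$. Let $f_m$ raise each coordinate to the $m$th power, and use
the space $f_m^*W$. It generates $f_m^*\cG$ exactly outside $f_m^{-1}(D)$. At
points where $f_m$ is \'etale, conditions 2) and 3) pull back. There are only
finitely many other points $x\in f_m^{-1}(D)$, so at these we need only check
3). For such a point $f_m(x)\in D-D_0$, so $f_m^*W$ contains $r$ sections that
are independent at $x$.

\bigskip
\noindent
{\bf Example 1.4.} a) A globally generated bundle of rank $\ge2$ is nearly
generated, with $D$ empty.

b) Let $\cF$ be the Horrocks--Mumford bundle on $\PP^4$. We use the following
facts from \cite{HM}. The bundle $\cF$ has rank $2$, with $c_1=5$, $c_2=10$ and
$h^0(\cF)=4$. The scheme of zeros of a general section is a nonsingular abelian
surface. The set $D$ where the sections fail to generate $\cF$ is a union of
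$25$ skew lines.

It follows that $\cF$ is nearly generated, with $W=H^0(\cF)$. Conditions 1) and
3) are immediate. For 2), give $D$ the scheme structure defined by the sections
$s\wedge s'$ with $s,s'\in W$. This is the degeneracy scheme of
$W\otimes\OO\rightarrow\cF$, and it has the expected codimension $3$. By the
Porteous formula \cite[14.4]{F} its degree is $c_1^3-2c_1c_2=25$. So each line
has multiplicity one, and $D$ is a nonsingular curve outside a finite set. At a
nonsingular point of $D$, some $s\wedge s'$ vanishes to order exactly $1$.

\bigskip
\noindent
{\bf Proposition 1.5.} {\em If $\cG$ is nearly generated of rank $r+1$, then a
general $\varphi\in W^r$ is regular at every point of $\PP^n$.}

\bigskip
\noindent
{\em Proof.} By 3) and $(1.1)$, a general $\varphi$ is regular at the finitely
many points of $D_0$. From now on we work over $X=\PP^n-D_0$.

We first show that a general $\varphi$ has rank $\ge r-1$ everywhere. If
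$x\notin D$, then $\varphi(x)$ runs through all maps
${\mathbb C}^r\rightarrow\cG(x)$, and those of rank $\le r-2$ have codimension
$6>n$. If $x\in D-D_0$, then $\varphi(x)$ runs through all maps
${\mathbb C}^r\rightarrow U_x$, and those of rank $\le r-2$ have codimension
$4>\dim D$. The assertion follows. Consequently $S_\varphi$ is isomorphic, by
projection, to the subscheme $Z_\varphi$ of $X\times\PP^{r-1}$ defined by
$\sum v_is_i(x)=0$.

Let $Z\subseteq X\times\PP^{r-1}\times W^r$ be defined by the same equation, so
that $Z_\varphi$ is its fiber over $\varphi$. Let $\Sigma\subseteq Z$ be the set
of points $(x,v,\varphi)$ at which the differential of this equation, with
values in $\cG(x)$, is not surjective. Varying $\varphi$ alone, we see that the
image of the differential contains the image of $W$. So $\Sigma$ lies over
$D-D_0$.

Fix $x\in D-D_0$ and $v$. The map $\varphi\mapsto s=\sum v_is_i$ is a linear
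surjection from $W^r$ to $W$. If $(x,v,\varphi)\in\Sigma$, then $s(x)=0$, which
is $r$ linear conditions on $s$. Moreover the derivative
$T_x\PP^n\rightarrow\cG(x)/U_x$ of $s$ must vanish, and by $(1.2)$ this is at
least one further condition. Therefore
\[
\dim\Sigma\le1+(r-1)+\dim W^r-(r+1)<\dim W^r ,
\]
and a general fiber $Z_\varphi$ does not meet $\Sigma$. The scheme $Z-\Sigma$ is
nonsingular of pure dimension $n-2+\dim W^r$. By generic smoothness, a general
$Z_\varphi$ is empty or nonsingular of pure dimension $n-2$, as required.

\bigskip
We can now describe the subvarieties that will be used in the rest of the paper.

\bigskip
\noindent
{\bf Proposition 1.6.} {\em Let $\cG$ be nearly generated, and let
$\cB=\oplus_{j=1}^b\OO(b_j)$ with $b\ge2$ and all $b_j\ge1$. Let $\cG\oplus\cB$
have rank $r+1$ and first Chern class $c$. Then there is a nonsingular,
connected and simply connected subvariety $S\subseteq\PP^n$ of codimension $2$,
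with an exact sequence
\[
0\rightarrow\OO^r\rightarrow\cG\oplus\cB\rightarrow\cI_S(c)\rightarrow0 .
\]
If $c\ge n+2$, the canonical bundle of $S$ is very ample.}

\bigskip
\noindent
{\em Proof.} By $(1.3)$ and $(1.5)$ there is an $r$-tuple $\varphi$ of sections
of $\cG\oplus\cB$ that is regular everywhere. Let $S=S_\varphi$. The exact
sequence is the Hilbert--Burch resolution. Its dual shows that
$\omega_S(n+1-c)={\mathcal E}xt^1(\cI_S(c),\OO)$ is a quotient of $\OO^r$, and
this gives the last statement.

As above, $S$ is isomorphic to the scheme of zeros of the section $\sum v_is_i$
of $(\cG\oplus\cB)\boxtimes\OO(1)$ on $\PP^n\times\PP^{r-1}$. Let $Y_0$ be the
scheme of zeros of its component in $\cG\boxtimes\OO(1)$. Imposing the other $b$
components one at a time, we get
\[
Y_0\supseteq Y_1\supseteq\dots\supseteq Y_b\cong S ,
\]
where $Y_j$ is cut out on $Y_{j-1}$ by a section of the ample line bundle
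$\OO(b_j,1)$.

Since $b\ge2$, we have $r>\mbox{rank }\cG$. So every fiber of the proper map
$Y_0\rightarrow\PP^n$ is a nonempty projective space, and $Y_0$ is connected. A
covering space of $Y_0$ is trivial over a neighborhood of each fiber, and
therefore comes from a covering space of $\PP^n$. Thus $Y_0$ is simply
connected.

By counting equations, each component of $Y_j$ has dimension $\ge n-2+b-j$. A
component of larger dimension would meet the remaining $b-j$ ample divisors in
dimension $>n-2$, which is impossible. So each $Y_j$ is a nonempty local
complete intersection of pure dimension $n-2+b-j$. Now we use the Lefschetz
theorem in the following form \cite[II.1.2]{GM}: if $Y$ is a projective local
complete intersection of pure dimension $\ge3$, and $Y'$ is an ample effective
Cartier divisor on $Y$, then $Y'\subseteq Y$ induces a bijection on $\pi_0$ and
isomorphisms on $\pi_1$. Applying it $b$ times, we find that $S$ is connected
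and simply connected.

\bigskip
\noindent
{\bf Remark 1.7.} For globally generated bundles, $(1.5)$ is Kleiman's theorem
\cite{Kl}. Chang \cite{Ch1} proved a filtered version. Nollet and Rao \cite{NR}
proved versions on fourfolds without global generation, and applied them to the
liaison classes associated with the Horrocks--Mumford surface. We have included
a proof because we need a hypothesis that is preserved by finite pullback.

\section{The Chern numbers of surfaces}

We keep the hypotheses $(1.1)$. For a nonsingular surface $S\subseteq\PP^4$, we
write $H$ for the hyperplane class, $K$ for the canonical class, $d$ for the
degree, $\pi$ for the sectional genus, and $\chi=\chi(\OO_S)$.

\bigskip
\noindent
{\bf Definition 2.1.} A pair of integers $(a,b)$ is {\em admissible} if $a+b$ is
divisible by $12$ and $a-b\equiv0$, $1$ or $4\pmod 5$.

\bigskip
\noindent
{\bf Proposition 2.2.} {\em The Chern numbers $(c_1^2,c_2)$ of a nonsingular
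surface in $\PP^4$ form an admissible pair.}

\bigskip
\noindent
{\em Proof.} The double point formula \cite[App.~A, 4.1.3]{H} says that
$d^2-10d-5HK-2K^2+12\chi=0$. Using $HK=2\pi-2-d$ and Noether's formula, we get
\begin{equation}
c_1^2+c_2=12\chi,\qquad c_1^2-c_2=d^2-5d-10(\pi-1).
\label{dp}
\end{equation}
In particular $c_1^2-c_2\equiv d^2\pmod5$.

\bigskip
\noindent
{\bf Theorem 2.3.} {\em Let $0<\varepsilon<\frac13$. For all but finitely many
pairs of integers $(a,b)$ with
\[
(1+\varepsilon)\,b\le a\le(\tfrac53-\varepsilon)\,b ,
\]
the following conditions are equivalent:}

\begin{itemize}
\item[(i)] {\em The pair $(a,b)$ is admissible.}
\item[(ii)] {\em There is a nonsingular surface in $\PP^4$ with $c_1^2=a$ and
$c_2=b$.}
\item[(iii)] {\em There is a nonsingular simply connected surface in $\PP^4$,
with very ample canonical bundle, having $c_1^2=a$ and $c_2=b$.}
\end{itemize}

\bigskip
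In view of $(2.2)$, we have only to show that (i) implies (iii). The plan is as
follows. From $(a,b)$ we produce a class $\iota$ in the Grothendieck group
$K_0(\PP^4)$ that ought to be the class of $\cI_S$. We then choose $m$ and $c$
so that $\iota\cdot[\OO(c)]-[f_m^*\cF]$ is, up to a multiple of $[\OO]$, the
class of a sum of line bundles of positive degree, and we apply $(1.6)$. So we
begin with a criterion for a class to be of this form.

For $\alpha\in K_0(\PP^n)$, write $\mbox{ch}(\alpha)=\sum p_k(\alpha)h^k/k!$.
Then $p_k$ is additive, and $p_k(\OO(l))=l^k$. In what follows, $m$ runs through
a sequence of positive integers tending to infinity, and the other data may vary
along the sequence unless they are said to be fixed.

\bigskip
\noindent
{\bf Proposition 2.4.} {\em Fix real numbers $0<x_1<\dots<x_n$. Suppose given
classes $\alpha\in K_0(\PP^n)$ such that
\[
p_k(\alpha)/m^k\rightarrow x_1^k+\dots+x_n^k\qquad\mbox{for }k=1,\dots,n .
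\]
Then for $m\gg0$ we have $\alpha=[\cB]+l[\OO]$, where $l\in{\mathbb Z}$ and
$\cB$ is a direct sum of at least $n$ line bundles of positive degree.}

\bigskip
\noindent
{\em Proof.} This is an easy form of the Hilbert--Kamke problem \cite{Ka}, since
we do not bound the number of summands. We use the classical device of
diminishing ranges.

\bigskip
\noindent
{\bf Step 1.} Fix $0<y_1<\dots<y_n$. Suppose that $M\rightarrow\infty$ through
real numbers, and that $u_1,\dots,u_n$ are real numbers with
$u_k/M^k\rightarrow\sum_jy_j^k$. We claim that for large $M$ there are positive
integers $b_1,\dots,b_n$ with
\[
u_k-\sum_jb_j^k=O(M^{k-1})\qquad\mbox{for }k=1,\dots,n .
\]
Indeed, the Jacobian of the map $z\mapsto(\sum_jz_j^k)_{k=1,\dots,n}$ at $y$ is
$n!$ times a nonzero Vandermonde determinant. By the inverse function theorem
there are real numbers $z_j\rightarrow y_j$ with $\sum_jz_j^k=u_k/M^k$ for all
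$k$. Take $b_j=\lceil Mz_j\rceil$.

\bigskip
\noindent
{\bf Step 2.} Fix $\theta$ with $1-\frac1n<\theta<1$, and fix an integer $t$ with
$(n-1)\theta^t<\frac12$. Put
\[
M_i=m^{\theta^i}\quad(0\le i\le t),\qquad R=\lceil\sqrt m\,\rceil,\qquad
w_k=1^k+2^k+\dots+n^k .
\]
For $1\le k\le n$ we then have $M_i^{k-1}=o(M_{i+1}^k)$ and $M_t^{k-1}=o(R)$.

Apply Step 1 with $M=M_0=m$, with $y=x$, and with
\[
u_k=p_k(\alpha)-w_k(M_1^k+\dots+M_t^k+R).
\]
This leaves remainders $E_k^{(0)}=O(M_0^{k-1})$. For $i=1,\dots,t$ in turn,
apply Step 1 with $M=M_i$, with $y=(1,2,\dots,n)$, and with
$u_k=E_k^{(i-1)}+w_kM_i^k$. This is allowed because $E_k^{(i-1)}=o(M_i^k)$, and
it leaves remainders $E_k^{(i)}=O(M_i^{k-1})$. Let $\cB'$ be the sum of all the
line bundles $\OO(b_j)$ obtained in these $t+1$ steps. Adding up, we get
\[
p_k(\alpha)=p_k(\cB')+w_kR+E_k^{(t)},\qquad E_k^{(t)}=o(R).
\]

\bigskip
\noindent
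{\bf Step 3.} The classes of $\OO,\OO(1),\dots,\OO(n)$ are a basis of
$K_0(\PP^n)$. So there are integers $l_0,\dots,l_n$ with
\[
\alpha-[\cB']=l_0[\OO]+\sum_{j=1}^n(R+l_j)[\OO(j)].
\]
By Step 2, $\sum_{j=1}^nl_jj^k=o(R)$ for $k=1,\dots,n$. The matrix
$(j^k)_{1\le j,k\le n}$ is invertible, so $l_j=o(R)$ for $j\ge1$. Hence
$R+l_j\ge0$ for $m\gg0$, and we take
$\cB=\cB'\oplus\bigoplus_{j=1}^n\OO(j)^{R+l_j}$.

\bigskip
\noindent
{\bf Definition 2.5.} Let $\cG$ be a vector bundle on $\PP^n$, and let
$0<x_1<\dots<x_n$ be real numbers. Define $e_1,\dots,e_n$ by
\[
c(\cG)\prod_{j=1}^n(1+x_jh)=1+e_1h+\dots+e_nh^n\pmod{h^{n+1}},
\]
and define $\gamma_k=\gamma_k(\cG,x)$ for $2\le k\le n$ by
\begin{equation}
\begin{aligned}
\gamma_2&=e_2, & \gamma_4&=e_1^2e_2+2e_1e_3+e_4,\\
\gamma_3&=e_1e_2+e_3,\qquad & \gamma_5&=e_1^3e_2+3e_1^2e_3+3e_1e_4+e_5 .
\end{aligned}
\label{gamma}
\end{equation}

These formulas come from twisting. A class $V\in K_0(\PP^n)$ of rank $1$
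satisfies $c(V\cdot[\OO(l)])=\sum_ic_i(V)h^i(1+lh)^{1-i}$. So if $V$ has Chern
classes $e_i$, then $V\cdot[\OO(-e_1)]$ has Chern classes
$0,\gamma_2,\dots,\gamma_n$.

\bigskip
\noindent
{\bf Proposition 2.6.} {\em Fix a nearly generated bundle $\cG$ on $\PP^n$ and
real numbers $0<x_1<\dots<x_n$. Suppose given classes $\iota\in K_0(\PP^n)$ of
rank $1$, with $c_1(\iota)=0$ and
\[
c_k(\iota)/m^k\rightarrow\gamma_k(\cG,x)\qquad\mbox{for }k=2,\dots,n .
\]
Then for $m\gg0$ we have $\iota=[\cI_S]$, where $S$ is a nonsingular simply
connected subvariety of codimension $2$ with very ample canonical bundle.}

\bigskip
\noindent
{\em Proof.} Since $\cG$ is generically generated, $c_1(\cG)\ge0$, and so
$e_1>0$. Let $c=\lceil me_1\rceil$ and $V=\iota\cdot[\OO(c)]$. Then $c_1(V)=c$,
and the Chern classes of $\iota$ are given in terms of those of $V$ by
(\ref{gamma}). Those formulas are weighted homogeneous, and can be solved
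successively for $e_2,\dots,e_n$. Hence $c_k(V)/m^k\rightarrow e_k$ for
$k=1,\dots,n$. By Newton's identities,
\[
p_k(V)/m^k\rightarrow p_k(\cG)+x_1^k+\dots+x_n^k .
\]
Take $f_m$ as in $(1.3)$. Since $p_k(f_m^*\cG)=m^kp_k(\cG)$, we can apply
$(2.4)$ to $\alpha=V-[f_m^*\cG]$. For $m\gg0$ it gives
\[
V=[f_m^*\cG\oplus\cB]-r[\OO]
\]
with $\cB$ as in $(1.6)$. Comparing ranks, $f_m^*\cG\oplus\cB$ has rank $r+1$,
and its first Chern class is $c$. So the subvariety $S$ of $(1.6)$ satisfies
$[\cI_S(c)]=V$, that is, $[\cI_S]=\iota$. Finally $c\ge n+2$ for $m\gg0$.

\bigskip
To apply this to surfaces, recall that the Hilbert polynomial identifies
$K_0(\PP^4)$ with the group of integer-valued polynomials of degree $\le4$. So
for any three integers $d,\pi,\chi$ there is a unique class
$\iota=\iota(d,\pi,\chi)$ such that $[\OO]-\iota$ has Hilbert polynomial
$d\binom{t+1}2+(1-\pi)t+\chi$. A nonsingular surface has invariants $d,\pi,\chi$
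if and only if its ideal sheaf has class $\iota$. This class has rank $1$ and
$c_1(\iota)=0$, so writing $c_k$ for $c_k(\iota)$ we have
\[
\mbox{ch}([\OO]-\iota)=c_2h^2-\tfrac12c_3h^3+\tfrac1{12}(2c_4-c_2^2)h^4 .
\]
The Todd class of $\PP^4$ is $1+\frac52h+\frac{35}{12}h^2+\cdots$, and
Riemann--Roch gives
\begin{equation}
\begin{gathered}
c_2(\iota)=d,\qquad c_3(\iota)=4d+2\pi-2,\\
2c_4(\iota)=d^2+25d+30(\pi-1)+12\chi .
\end{gathered}
\label{rr}
\end{equation}

\bigskip
\noindent
{\em Proof of $(2.3)$.} Suppose that (iii) fails for infinitely many admissible
pairs $(a,b)$ in the sector. Then we can find a sequence of them with
$b\rightarrow\infty$ and $a/b\rightarrow\sigma$, where $1<\sigma<\frac53$. Put
$\rho=\sigma/(\sigma-1)$, so that $\rho>\frac52$.

Let $\cF$ be the Horrocks--Mumford bundle, and consider
$\gamma_k=\gamma_k(\cF,x)$ as functions on the connected set $0<x_1<\dots<x_4$.
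All the $e_i$ are positive. As $x\rightarrow0$, the ratio $\gamma_4/\gamma_2^2$
tends to $5^2\cdot10/10^2=\frac52$. As $x_4\rightarrow\infty$ with $x_1,x_2,x_3$
fixed, both $e_1$ and $e_2$ grow linearly, so
$\gamma_4/\gamma_2^2\ge e_1^2/e_2$ tends to infinity. Hence we can fix $x$ with
$\gamma_4/\gamma_2^2=\rho$.

Now let $m=\lceil(a/\gamma_4)^{1/4}\rceil$. Since $(a-b)/a\rightarrow1/\rho$, we
have
\[
a/m^4\rightarrow\gamma_4,\qquad(a-b)/m^4\rightarrow\gamma_2^2 .
\]
Because $(a,b)$ is admissible, $\chi=(a+b)/12$ is an integer, and there is an
integer $d$ with
\[
d^2\equiv a-b\pmod5,\qquad\left|\,d-\sqrt{a-b+5\gamma_3m^3}\,\right|\le5 .
\]
Then $d/m^2\rightarrow\gamma_2$ and $d^2=a-b+5\gamma_3m^3+O(m^2)$. The numbers
$d^2-5d$ and $a-b$ are both even and are congruent modulo $5$. So
\[
\pi=1+\tfrac1{10}\left(d^2-5d-(a-b)\right)
\]
is an integer, and $2\pi/m^3\rightarrow\gamma_3$. Also
$12\chi/m^4\rightarrow2\gamma_4-\gamma_2^2$.

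By (\ref{rr}), the classes $\iota=\iota(d,\pi,\chi)$ satisfy
$c_k(\iota)/m^k\rightarrow\gamma_k$ for $k=2,3,4$. Since $\cF$ is nearly
generated $(1.4)$, we can apply $(2.6)$. For $m\gg0$ it gives a nonsingular
simply connected surface with very ample canonical bundle and invariants
$d,\pi,\chi$. By (\ref{dp}) this surface has $c_1^2+c_2=a+b$ and
$c_1^2-c_2=a-b$. So (iii) holds for $(a,b)$, a contradiction.

\bigskip
\noindent
{\bf Corollary 2.7.} {\em Every rational number $\sigma$ with $1<\sigma<\frac53$
is the slope $c_1^2/c_2$ of infinitely many families of nonsingular simply
connected surfaces of general type in $\PP^4$.}

\bigskip
\noindent
{\em Proof.} If $\sigma=u/v$ with $u,v$ positive integers, apply $(2.3)$ to the
admissible pairs $(60ku,60kv)$ for $k\gg0$.

\bigskip
\noindent
{\bf Corollary 2.8.} {\em There is an open set $U\subseteq{\mathbb R}^2$, on
which the second coordinate takes every value $>\frac13$, with the following
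property. If $C\subseteq U$ is compact, then all but finitely many triples of
integers $(d,\pi,\chi)$ with $d>0$ and $(\pi/d^{3/2},\chi/d^2)\in C$ are the
invariants of a nonsingular surface in $\PP^4$.}

\bigskip
\noindent
{\em Proof.} With $\gamma_k=\gamma_k(\cF,x)$, let $U$ be the set of all points
\[
\left(\frac{\gamma_3}{2\gamma_2^{3/2}},\
\frac{2\gamma_4-\gamma_2^2}{12\gamma_2^2}\right).
\]
The map $x\mapsto(e_1,\dots,e_4)$ is a local diffeomorphism, since the $x_j$ are
distinct. The maps from $(e_i)$ to $(\gamma_k)$, and from $(\gamma_k)$ to the
point above, are submersions. So $U$ is open. We have seen that
$\gamma_4/\gamma_2^2$ takes every value $>\frac52$, which gives the statement
about the second coordinate.

If there were infinitely many exceptional triples, we could find a sequence of
them with $d\rightarrow\infty$ and with $(\pi/d^{3/2},\chi/d^2)$ converging to a
point of $C$. Fix an $x$ giving that point, and put
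$m=\lceil\sqrt{d/\gamma_2}\,\rceil$. Then (\ref{rr}) and $(2.6)$ give a
contradiction.

\bigskip
Our last result on surfaces shows that the top of the range in $(2.3)$ cannot be
reached with globally generated bundles. Let $\tau=(1+\sqrt5)/2=1.618\ldots$.

\bigskip
\noindent
{\bf Proposition 2.9.} {\em Let $S\subseteq\PP^4$ be a nonsingular surface with
$HK\ge0$. Suppose there is an exact sequence
$0\rightarrow\cA\rightarrow\cB\rightarrow\cI_S(c)\rightarrow0$, where $\cA^\vee$
and $\cB$ are globally generated vector bundles. Then
$c_1^2(S)<\tau\,c_2(S)$.}

\bigskip
\noindent
{\em Proof.} Let $e_i$ be the Chern classes of $[\cB]-[\cA]$. For a globally
generated bundle ${\mathcal E}$, both $c({\mathcal E})$ and
$c({\mathcal E}^\vee)^{-1}$ have nonnegative coefficients \cite[12.1]{F}.
Therefore so do $c(\cB)c(\cA)^{-1}$ and $c(\cA^\vee)c(\cB^\vee)^{-1}$. This
means that all $e_i\ge0$, and that
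\begin{gather*}
e_1^2-e_2\ge0,\qquad e_1^3-2e_1e_2+e_3\ge0,\\
e_1^4-3e_1^2e_2+e_2^2+2e_1e_3-e_4\ge0 .
\end{gather*}
By (\ref{gamma}) we have $d=e_2$ and $c_4(\cI_S)=e_1^2e_2+2e_1e_3+e_4$. Put
$u=e_2/e_1^2$, so that $0<u\le1$, and put $\kappa=c_4(\cI_S)/e_1^4$. The
inequalities above give
\[
\kappa\ge u,\qquad\kappa\ge4u-1-u^2,\qquad\kappa\ge5u-2 .
\]
The three right-hand sides are $\ge\tau^2u^2$ on the intervals $[0,\tau^{-2}]$,
$[\tau^{-2},\frac23]$ and $[\frac23,1]$ respectively. By concavity it is enough
to check this at the endpoints, where it follows from
$\tau^{-4}-3\tau^{-2}+1=0$ and $\tau^2<\frac{11}4$. Thus
$c_4(\cI_S)\ge\tau^2d^2$.

From (\ref{dp}) and (\ref{rr}) we find $c_4(\cI_S)=(K+5H)^2$ and
$K^2-c_2(S)=d^2-10d-5HK$. Hence
\[
K^2-\tau^2\bigl(K^2-c_2(S)\bigr)\ge(5\tau^2-10)HK+(10\tau^2-25)d>0 .
\]
Since $\tau^2-1=\tau$, this says that $K^2<\tau\,c_2(S)$.

\bigskip
\noindent
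{\bf Remark 2.10.} The lower limit $1$ in $(2.3)$ is best possible, by
\cite{EP}. The upper limit $\frac53$ is the limit slope of the inverse images of
the Horrocks--Mumford abelian surface under general maps of $\PP^4$ to itself
given by forms of degree $m$. These have slope $5(m-1)/(3m-2)$. We do not know
whether $\frac53$ is best possible. The proof of $(2.3)$ applies to any nearly
generated bundle with nonnegative Chern classes and $c_2>0$, and one with
$c_1^2c_2+2c_1c_3+c_4<\frac52c_2^2$ would enlarge the sector.

\section{Threefolds in $\PP^5$}

For a nonsingular threefold $X$ with ample canonical bundle, the analogue of the
slope is the pair of {\em Chern ratios} $(x,y)=(c_1^3/c_1c_2,\,c_3/c_1c_2)$.
Proposition $(2.6)$ already shows that the Hilbert polynomials of threefolds in
$\PP^5$ have no gaps in certain open regions. In this section we compute the
Chern ratios in one such region, which extends beyond the determinantal segment
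$x+y=2$, $1\le x\le\frac{17}{12}$.

\bigskip
\noindent
{\bf Proposition 3.1.} {\em Suppose given nonsingular threefolds
$X\subseteq\PP^5$ with $c_k(\cI_X)/m^k\rightarrow\gamma_k$ for $k=2,\dots,5$,
where $\gamma_5>\gamma_2\gamma_3>0$. Let $\rho=\gamma_5/\gamma_2\gamma_3$. Then
the Chern ratios of $X$ tend to}
\[
\left(\frac{\rho}{\rho-1},\ \frac{\rho-2}{\rho-1}\right).
\]

\bigskip
\noindent
{\em Proof.} Let $d$ be the degree of $X$, and let $n_1,n_2$ be the Chern classes
of its normal bundle. The self-intersection formula gives $n_2=dH^2$. By
Grothendieck--Riemann--Roch, $\mbox{ch}(\OO_X)$ is the direct image of
\[
1-\tfrac12n_1+\tfrac1{12}(2n_1^2-n_2)-\tfrac1{24}(n_1^3-n_1n_2).
\]
On the other hand, writing $g_k=c_k(\cI_X)$, we have
\[
\mbox{ch}(\OO_X)=g_2h^2-\tfrac12g_3h^3+\tfrac1{12}(2g_4-g_2^2)h^4
-\tfrac1{24}(g_5-g_2g_3)h^5 .
\]
Comparing the two, $H^{3-j}n_1^j=g_{2+j}$ for $j=0,\dots,3$. So every monomial
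of degree $3$ in $H,n_1,n_2$ that contains $H$ is $O(m^4)$, while $n_1^3=g_5$
and $n_1n_2=g_2g_3$. Since $c(X)=(1+H)^6/(1+n_1+n_2)$, it follows that
\[
\frac{c_1^3}{m^5}\rightarrow-\gamma_5,\qquad
\frac{c_1c_2}{m^5}\rightarrow-\gamma_5+\gamma_2\gamma_3,\qquad
\frac{c_3}{m^5}\rightarrow-\gamma_5+2\gamma_2\gamma_3 .
\]

\bigskip
\noindent
{\bf Theorem 3.2.} {\em Every point of the segment $x+y=2$,
$1\le x\le\frac{235}{159}$, is a limit of Chern ratios of nonsingular simply
connected threefolds in $\PP^5$ with very ample canonical bundle and degree
tending to infinity.}

\bigskip
\noindent
{\em Proof.} Let $\cN$ be the null correlation bundle on $\PP^5$. It is a
symplectic bundle of rank $4$, a quotient of $\Omega^1(1)$, with
$c(\cN)=1+h^2+h^4$. Write $\Lambda^2\cN=\OO\oplus\cN'$, and let $\cG=\cN'(1)$.
Then $\cG$ is a quotient of $\Omega^2(3)$, so it is globally generated.

If $\pm u,\pm v$ are the Chern roots of $\cN$, then $u^2+v^2=-h^2$ and
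$u^2v^2=h^4$, and the Chern roots of $\cN'$ are $0,\pm(u+v),\pm(u-v)$. Hence
$c(\cN')=1+2h^2-3h^4$, and
\[
c(\cG)=1+5h+12h^2+16h^3+8h^4 .
\]
Consider $\gamma_k=\gamma_k(\cG,z)$ on the connected set $0<z_1<\dots<z_5$. As
$z\rightarrow0$, the triple $(\gamma_2,\gamma_3,\gamma_5)$ tends to
$(12,76,2820)$, so $\rho=\gamma_5/\gamma_2\gamma_3$ tends to $\frac{235}{76}$.
As $z_5\rightarrow\infty$ with the other $z_j$ fixed, $\gamma_5$ grows like
$z_5^4$ and $\gamma_2\gamma_3$ like $z_5^3$. Thus $\rho$ takes every value
$>\frac{235}{76}$, and $\rho/(\rho-1)$ takes every value strictly between $1$
and $\frac{235}{159}$.

For a fixed $z$ giving such a value, apply $(1.6)$ to $f_m^*\cG$ and
$\cB=\oplus_j\OO(\lceil mz_j\rceil)$. The resulting threefolds $X$ satisfy
$c_k(\cI_X)/m^k\rightarrow\gamma_k$ by $(2.5)$. Now $(3.1)$ gives the interior
points of the segment, and the endpoints follow because the set of such limits
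is closed.

\end{document}
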